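\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{notation}{Notation}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title[Vanishing viscosity limit to singular shocks]{Singular shocks of the Keyfitz--Kranzer system in the vanishing viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The system $u_t+(u^2-v)_x=0$, $v_t+(u^3/3-u)_x=0$ is strictly hyperbolic and genuinely nonlinear, yet many of its Riemann problems have no classical solution. Keyfitz and Kranzer [J. Differential Equations (1995)] solved them with singular shocks, which carry a growing Dirac mass. These waves have been justified by approximate viscous solutions and by the self-similar Dafermos regularization. In this paper, we prove that they are the limits of the exact solutions of the Cauchy problem with the viscosity $\eps\partial_x^2$. The result covers every singular Riemann solution, with no restriction on the amplitude, including sonic singular shocks with an attached rarefaction wave. The proof requires no description of the unbounded viscous layer. It rests on maximum principles for the primitives of $u$ and $v$, the main one being a two-point inequality which prevents the singular shock from splitting.
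\end{abstract}
\maketitle

\section{Introduction}

Consider the following viscous system for $U=(u,v)$:
\begin{equation}\label{eq:visc}
\left\{
\begin{array}{ll}
u_t+(u^2-v)_x=\eps u_{xx}, & (t,x)\in\R^+\times\R,\\[1mm]
v_t+f(u)_x=\eps v_{xx}, & f(u):=\frac13u^3-u,
\end{array}
\right.
\end{equation}
with $\eps>0$. For $\eps=0$, this is the model system for singular shocks of Keyfitz and Kranzer \cite{KK89,KK90}. It is strictly hyperbolic and genuinely nonlinear, with characteristic speeds $u-1$ and $u+1$ and corresponding Riemann invariants
\[
a:=v-\tfrac12u^2+u,\qquad b:=v-\tfrac12u^2-u .
\]
Thus $b$ is constant across a $1$-rarefaction, and $a$ across a $2$-rarefaction. Smooth inviscid solutions are isothermal gas flows with density $e^{u^2/2-v}$. We are interested in the limit $\eps\to0$ for data close to
\begin{equation}\label{eq:riemann}
U_0(x)=(u_0,v_0)(x)=\begin{cases}U_L,&x<0,\\ U_R,&x>0.\end{cases}
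\end{equation}

The Hugoniot loci of the inviscid system are bounded, and for an unbounded open set of pairs $(U_L,U_R)$ the Riemann problem cannot be solved with shocks and rarefactions. Keyfitz and Kranzer \cite{KK95} completed the solution of the Riemann problem with \emph{singular shocks}. These are overcompressive discontinuities which satisfy only the first Rankine--Hugoniot condition, the deficit in the second one being stored in a Dirac mass. Similar waves were later found in two-phase flow \cite{KSZ}, in gas dynamics with other pressure laws \cite{KT}, and in chromatography. We refer to \cite{Key,Sev07} for surveys and to \cite{Ned} for wave interactions.

Since the flux cannot be evaluated on such a measure, a singular shock has to be justified by a regularization. Two kinds of results are available. The first concerns \emph{approximate} solutions, which solve a regularized system up to an error vanishing in a weak sense. They were constructed in \cite{KK95} and, for a class of systems with the identity viscosity matrix, by Sever \cite{Sev02}. The second concerns the Dafermos regularization, where $\eps U_{xx}$ is replaced by $\eps tU_{xx}$, so that the Riemann problem reduces to an ordinary differential equation in $x/t$. Schecter \cite{Sch} constructed exact unbounded solutions of that equation, and Hsu \cite{Hsu} proved that such profiles converge to the singular shock when it is strictly overcompressive. For \eqref{eq:visc} itself, Sanders and Sever \cite{SS} derived some properties of the solutions and carried out an extensive numerical study.

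To our knowledge, it has remained open whether any singular shock of this system is a limit of exact solutions of \eqref{eq:visc}. The general convergence theories do not apply, as they need small total variation \cite{BB}, a bounded viscous profile \cite{GX}, or a uniform $L^\infty$ bound \cite{DiP}. Delta shocks have been obtained as viscous limits in triangular systems, where one equation can be solved first \cite{Jos,TZZ}, but \eqref{eq:visc} is fully coupled. The purpose of this paper is to prove convergence for all singular Riemann solutions.

\subsection{Main results}
We write $a_L=a(U_L)$, $b_R=b(U_R)$, and so on.

\begin{definition}\label{def:singular}
Two states $U_\pm=(u_\pm,v_\pm)$ are joined by a \emph{singular shock} with speed $s$ and deficit $k$ if
\[
s[u]=[u^2-v],\qquad u_++1\le s\le u_--1,\qquad k:=s[v]-[f(u)]>0,
\]
where $[\,\cdot\,]$ is the value at $U_+$ minus the value at $U_-$. The data \eqref{eq:riemann} have a \emph{singular Riemann solution} if there is such a shock for which:
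\begin{itemize}
\item either $U_L=U_-$, or $s=u_--1$ and a $1$-rarefaction joins $U_L$ to $U_-$;
\item either $U_+=U_R$, or $s=u_++1$ and a $2$-rarefaction joins $U_+$ to $U_R$.
\end{itemize}
We denote by $\bar U=(\bar u,\bar v)$ the bounded function of $x/t$ formed by these waves. The singular Riemann solution is the measure $(\bar u,\ \bar v+kt\,\delta_{x=st})$.
\end{definition}

These are the solutions which \cite{KK95} assigns to the Riemann problems without a classical solution.

\begin{definition}\label{def:data}
A family of bounded, piecewise continuous data $U_0^\eps=(u_0^\eps,v_0^\eps)$ is \emph{admissible} if $U_0^\eps=U_0$ for $|x|\ge\varrho_\eps$, where $\varrho_\eps+\|U^\eps_0-U_0\|_{L^1(\R)}\to0$ as $\eps\to0$, and if $U_0^\eps$ takes its values in the convex set
\[
K:=\{a\ge\min(a_L,a_R),\ b\ge\min(b_L,b_R)\}.
\]
\end{definition}

The Riemann data themselves are admissible, and so are their mollifications at any vanishing scale. The first theorem provides the viscous solutions.

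\begin{theorem}\label{thm:exist}
Let $U_L,U_R\in\R^2$ and let $U_0^\eps$ be admissible. Then \eqref{eq:visc} has a unique global solution $U^\eps=(u^\eps,v^\eps)$ with data $U_0^\eps$ which is bounded on $[0,T]\times\R$ for every $T>0$. It is smooth for $t>0$ and takes its values in $K$.
\end{theorem}

The main result is the following.

\begin{theorem}\label{thm:limit}
Assume that the data \eqref{eq:riemann} have a singular Riemann solution, and let $U_0^\eps$ be admissible. Then for all $T>0$, $0<r<R$, $1\le p<2$ and $\vartheta\in C_c(\R)$, as $\eps\to0$,
\begin{gather}
\sup_{0\le t\le T}\int_{r<|x-st|<R}\big(|u^\eps-\bar u|^2+|v^\eps-\bar v|\big)\,dx\to0,\label{eq:conv1}\\
\sup_{0\le t\le T}\int_{|x-st|<R}|u^\eps-\bar u|^p\,dx\to0,\label{eq:conv2}\\
\sup_{0\le t\le T}\Big|\int_\R(v^\eps-\bar v)\,\vartheta\,dx-kt\,\vartheta(st)\Big|\to0.\label{eq:conv3}
\end{gather}
Therefore, the singular Riemann solution is the unique vanishing viscosity limit of \eqref{eq:visc} for admissible data.
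\end{theorem}

\begin{remark}
No smallness is assumed, the overcompression may be weak, and the deficit may be arbitrarily small. The data need not contain any concentration: the Dirac mass is created by the evolution.
\end{remark}

\begin{remark}
When $U^\eps_0=U_0$, we have $U^\eps(t,x)=U^1(t/\eps,x/\eps)$. Theorem \ref{thm:limit} then describes the large-time behavior of $U^1$ in the variable $x/t$. In particular, $\sup_xv^1(t,x)\to\infty$ as $t\to\infty$.
\end{remark}

\begin{remark}
We do not obtain a convergence rate or the shape of the layer, and we do not treat classical Riemann solutions. The proof uses the equality of the two viscosity coefficients.
\end{remark}

Section \ref{sec:ideas} outlines the method. Theorem \ref{thm:exist} is proved in Section \ref{sec:exist} and Theorem \ref{thm:limit} in Section \ref{sec:limit}. Appendix \ref{sec:app} contains an algebraic lemma.

\section{Ideas of the proof}\label{sec:ideas}

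\underline{\textbf{Maximum principles for the primitives}.} The viscous solutions are not uniformly bounded, and no useful bound on the flux $f(u)$ is available. We work with primitives $\varphi_x=u$ and $V_x=v$, as is customary in the stability theory of viscous shocks. At a critical point in $x$ of a function of $(t,x,\varphi,V)$, the state $U$ lies on a straight line. It also lies in $K$, which is an invariant region in the sense of Chueh, Conley and Smoller \cite{CCS}. Although $K$ is unbounded, it meets every non-vertical line in a compact segment. So the maximum principle only involves the flux on such segments, and the large values inside the layer play no role.

\smallskip
\underline{\textbf{The singular shock does not split}.} Take the frame where $s=0$, so that the expected limit of $\varphi$ vanishes on $x=0$. A pair of fronts moving apart would make $\varphi(t,0)$ negative, and the central estimate is $\varphi(t,0)\ge-o(1)$. For strong shocks, it follows from the minimum principle for $\varphi$. In general it does not, because $K$ contains states near its corner at which a minimum of $\varphi$ can decrease. We then double the space variable, a device familiar from the theory of viscosity solutions \cite{CL}, and maximize a function of the form
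\[
(V-\alpha_1\varphi)(t,x_1)-(V+\alpha_2\varphi)(t,x_2)-\text{barrier},\qquad x_1\le x_2.
\]
On the diagonal this is a negative multiple of $\varphi$, up to the barrier. A maximum on the diagonal now satisfies an additional one-sided condition, which bounds $v$ from below and excludes the bad states. Off the diagonal, the two fluxes can be compared, provided $\alpha_1$ and $\alpha_2$ are taken from the overcompressive shock with zero deficit that has the same speed and left state.

\smallskip
\underline{\textbf{Convergence on each side}.} Once $\varphi$ is bounded from below, a nonlinear barrier in $(\varphi,V)$ shows that no perturbation enters a constant state faster than sound. An attached rarefaction is recovered ray by ray, starting from its outer edge. The Dirac mass is then the jump of the limit of $V$.

\section{Global solutions of the viscous system}\label{sec:exist}

\begin{notation}
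We drop the index $\eps$ from the solution and fix $T>0$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\eps$, uniformly on the region under consideration, while all other parameters are fixed. Unless indicated otherwise, $C$ is independent of $\eps$ and of the auxiliary parameters.
\end{notation}

\subsection{Invariant region and potentials}
The usual fixed point argument for Duhamel's formula gives a unique local bounded solution, which continues as long as it stays bounded. It is smooth for $t>0$, and it tends to $U_L$ and $U_R$ as $x\to\mp\infty$, locally uniformly in $t$. With $q=v-u^2/2$, the system reads
\[
u_t+uu_x-q_x=\eps u_{xx},\qquad q_t+uq_x-u_x=\eps q_{xx}+\eps u_x^2 .
\]
Setting $L_\pm:=\partial_t+(u\pm1)\partial_x-\eps\partial_x^2$, we obtain
\begin{equation}\label{eq:ab}
L_-a=L_+b=\eps u_x^2\ge0 .
\end{equation}
The minimum principle holds for bounded supersolutions with finitely many initial discontinuities $x_j$. (Add multiples of the supersolutions $e^{C_\eps t}(\frac{\varrho}{t+\varrho})^{1/4}\exp(-\frac{(x-x_j)^2}{8\eps(t+\varrho)})$ and let $\varrho\to0$.) Hence $U\in K$, and in particular
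\begin{equation}\label{eq:coercive}
v\ge\tfrac12u^2+|u|-C .
\end{equation}

Define the potentials $\varphi,V$ by
\begin{equation}\label{eq:pot}
\varphi_t-\eps\varphi_{xx}=v-u^2,\qquad V_t-\eps V_{xx}=-f(u),\qquad(\varphi,V)(0,x)=\int_0^xU^\eps_0 .
\end{equation}
They are continuous up to $t=0$, and $(\varphi,V)_x=U$. A constant state $(c,v_c)$ has the potentials
\begin{equation}\label{eq:planes}
\varphi_c:=cx+(v_c-c^2)t,\qquad V_c:=v_cx-f(c)t .
\end{equation}
As $x\to\mp\infty$, the difference between $(\varphi,V)$ and the potentials of $U_L$, respectively $U_R$, tends to a constant of size $o(1)$, locally uniformly in $t$.

We use the maximum principle in the following elementary form.

\smallskip
\noindent\textbf{(MP)} \emph{Suppose that $\Theta\le\theta_0$ at the initial time $t_0$, on the lateral boundary, and in the limit at spatial infinity. Suppose that $\Theta_t\le M$, with $M\ge0$, at every point where $\Theta>\theta_0$ and $\Theta(t,\cdot)$ is maximal. Then $\Theta\le\theta_0+M(t-t_0)$.}
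\smallskip

At an interior maximum we have $\Theta_x=0$ and $\Theta_t\le(\partial_t+\xi\partial_x-\eps\partial_x^2)\Theta$ for any $\xi$. We also use the following consequence of compactness. If the state at such a point is bounded independently of $\eps$ and satisfies some closed constraints up to $o(1)$, then every continuous inequality implied by the exact constraints holds up to $o(1)$.

\begin{lemma}\label{lem:apriori}
As long as the solution exists,
\begin{equation}\label{eq:apriori}
|\varphi(t,x)-xu_0(x)|+|V(t,x)-xv_0(x)|\le Ct+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha\in\{0,1\}$, let $H=V-\alpha\varphi$, and let $H_0$ be the mollification of $x(v_0-\alpha u_0)$ at scale $\sqrt\eps$. At a critical point of $H(t,\cdot)-H_0$ we have $|v-\alpha u|\le C$, so $|U|\le C$ by \eqref{eq:coercive}. Hence $|H_t-\eps H_{xx}|+\eps|H_0''|\le C$ there. Apply (MP) to $\pm(H-H_0)-Ct$, with $C$ large.
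\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
Fix $\eps$. By \eqref{eq:apriori}, the integral of $v$ over unit intervals is bounded on bounded time intervals. By \eqref{eq:coercive}, $u^2$ and $v$ are then bounded in the uniformly local space $L^1_{ul}$. We use Duhamel's formula and the estimate
\[
\|\partial_xe^{\eps t\partial_x^2}g\|_{L^p_{ul}}\le C_{\eps,T}\,t^{-\frac12-\frac12(\frac1m-\frac1p)}\|g\|_{L^m_{ul}},\qquad 0<t\le T,\quad m\le p.
\]
The first equation, with $(m,p)=(1,6)$, bounds $u$ in $L^6_{ul}$. The second, with $(m,p)=(2,\infty)$, bounds $v$ in $L^\infty$. The first again, with $(m,p)=(3,\infty)$, bounds $u$ in $L^\infty$. So the solution is global. \qed

\section{The vanishing viscosity limit}\label{sec:limit}

\subsection{Normalization and relative potentials}
The system \eqref{eq:visc} is invariant under the addition of a constant to $v$, and under the maps
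\[
(x,u,v)\mapsto(x-st,\ u-s,\ v-su+s^2/2),\qquad (x,u,v)\mapsto(-x,-u,v).
\]
The first two transformations shift $a$ and $b$ by constants, and the reflection exchanges them. All three preserve $k$ and the statement of Theorem \ref{thm:limit}. We may thus assume
\[
s=0,\qquad U_-=(l,l^2),\qquad U_+=(-w,w^2),\qquad 1\le l\le w .
\]
Since $k=f(l)+f(w)=\frac13(l+w)(l^2-lw+w^2-3)>0$, we have $w>\sqrt3$. Hence $U_R=U_+$, and $U_L=U_-$ unless $l=1$. Moreover $a_R=w^2/2-w$ and $b_L=l^2/2-l<b_R$, so that
\begin{equation}\label{eq:bglobal}
b\ge b_L\quad\text{everywhere}.
\end{equation}
The identities $v-u^2=b+u-u^2/2=a-u-u^2/2$ give
\begin{equation}\label{eq:vertical}
v-u^2\ge\tfrac12(l-u)(u+l-2),\qquad v-u^2=\tfrac12(w+u)(w-2-u)+(a-a_R).
\end{equation}

For $c\in[u_L,l]$, let $U_c=(c,v_c)$ with $v_c=c^2/2+c+b_L$. For $x<0$, we have $\bar U=U_c$, where $c$ is the point of $[u_L,l]$ closest to $1+x/t$. The potentials of $\bar U$ are
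\[
\bar\varphi:=x\bar u+t(\bar v-\bar u^2),\qquad \bar V:=x\bar v-tf(\bar u).
\]
They satisfy $(\bar\varphi,\bar V)_x=\bar U$ for $x\neq0$. The function $\bar\varphi$ vanishes at $x=0$, while $\bar V$ jumps by $kt$ there.

Given $c$, we set
\begin{gather*}
y:=u-c,\qquad\beta:=b-b(U_c),\qquad e:=\beta+\tfrac12y^2=v-v_c-(c+1)y,\\
\Psi:=\varphi-\varphi_c,\qquad E:=V-V_c-(c+1)\Psi,\qquad\cL:=\partial_t+(c-1)\partial_x-\eps\partial_x^2 .
\end{gather*}
A direct computation from \eqref{eq:pot} yields
\begin{equation}\label{eq:ident}
\Psi_x=y,\qquad E_x=e,\qquad\cL\Psi=\beta-\tfrac12y^2,\qquad\cL E=-2\beta-\tfrac13y^3,\qquad L_-\Psi=e .
\end{equation}
These identities hold for any constant state. For $U_c$ as above, $\beta\ge0$ by \eqref{eq:bglobal}.

\subsection{Local lower bounds on $a$}
It may happen that $a_L<a_R$, so we need to localize the lower bound on $a$.

\begin{lemma}\label{lem:exp}
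Let $\Omega=[0,T]\times\R$ or $\Omega=[0,T]\times(-\infty,0]$, and let $A\in\R$. Let $\chi$ be continuous on $\Omega$ and smooth for $t>0$. Assume that $L_-\chi\ge\chi_x^2$ wherever $a<A$, and that $\chi\ge0$ at the points of the parabolic boundary where $a<A$. Then $a\ge A-Me^{\chi/\eps}$ in $\Omega$, where $M=(A-\min(a_L,a_R))_+$.
\end{lemma}

\begin{proof}
We have $L_-e^{\chi/\eps}=\eps^{-1}e^{\chi/\eps}(L_-\chi-\chi_x^2)$. By \eqref{eq:ab}, the function $a-A+Me^{\chi/\eps}$ is a supersolution of $L_-$ wherever it is negative. It is bounded from below, and it is nonnegative on the parabolic boundary.
\end{proof}

We record two consequences. First take $c=l$, so that $\Psi=\varphi-lx$. Then $\Psi(0,x)\ge-o(1)$ for $x\le\varrho_\eps$, and $L_-\Psi\ge\Psi_x^2/2$ by \eqref{eq:ident}. The lemma with $A=a_R$ and $\chi=(\Psi+o(1))/2$ gives
\begin{equation}\label{eq:aloc1}
a\ge a_R-C\exp\Big(\frac{\varphi-lx+o(1)}{2\eps}\Big).
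\end{equation}
Next suppose $l=1$. Then $w>2$, $a_R>0$ and $b_L=-1/2$, so $u=(a-b)/2<1/4$ wherever $a<0$. At such points, $\chi=-(x-\varrho_\eps+t/2)/4$ satisfies $L_-\chi\ge1/16=\chi_x^2$. Therefore
\begin{equation}\label{eq:aloc2}
a\ge-C\exp\Big(-\frac{x-\varrho_\eps+t/2}{4\eps}\Big)\qquad\text{if }l=1.
\end{equation}

\subsection{Convergence to a constant state}
The next lemma uses only Section \ref{sec:exist} and \eqref{eq:ident}. It does not use the normalization or \eqref{eq:bglobal}, so it also applies to the reflected solution.

\begin{lemma}\label{lem:const}
Let $\Psi,E,\beta$ be defined relative to the state $U_L$, with $c=u_L$. Fix $\xi\le\min(0,c-1)$, $x_0\le0$ and $\delta_0>0$, and let $T_\eps\le T$. Set $z=x-x_0-\xi t$. Assume that in $\{t\le T_\eps,\ z\le0\}$,
\[
\Psi\ge-o(1),\qquad\text{and}\qquad\beta\ge-o(1)e^x\ \text{ wherever }\Psi\le\delta_0 .
\]
Then $|\Psi|+|E|=o(1)$ in $\{t\le T_\eps,\ z\le-r\}$, for every $r>0$.
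\end{lemma}

\begin{proof}
\underline{Step 1}. The barrier. Choose $\kappa>0$ so small that $\delta:=\kappa r/4$ satisfies $2\delta\le\delta_0$ and $2\kappa^2T\le\delta/4$. Let $\zeta(z)$ be smooth, with $\zeta=0$ for $z\le-r$, $0\le\zeta'\le\kappa$ and $\zeta(0)\ge2\delta$. By \eqref{eq:apriori}, $E\le C_*$ for $x\le0$, where $C_*$ is independent of $\eps$. Given $N\ge1$, let $\gamma$ be smooth and concave, with
\[
\gamma(E)=NE\ \text{ for }E\le\delta/N,\qquad\gamma(C_*)\le2\delta,\qquad\inf\gamma'>0 .
\]
Consider $\Theta=\gamma(E)-\Psi-\zeta(z)$ on $\{z\le0\}$. We have $\Theta\le o(1)$ at $t=0$, at $z=0$ and at $-\infty$.

At a positive interior maximum, $\Psi\le2\delta$, so $\beta\ge-o(1)$. Also $\gamma'e=y+\zeta'$, which bounds $y$ and $e$ independently of $\eps$. Since $\xi\le c-1$, \eqref{eq:ident} gives
\[
\Theta_t\le\cL\Theta\le-\mathcal R+o(1),\qquad\mathcal R:=\gamma'\big(2\beta+\tfrac13y^3\big)+\beta-\tfrac12y^2 .
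\]
We claim that $\mathcal R\ge-2\kappa^2$ when $\beta\ge0$. If $y\le0$, then $|y|\le\kappa$ and $\gamma'y^2/2\le\kappa$, so $\mathcal R\ge-\frac23\kappa^2-\frac12\kappa^2$. If $y>0$, then $\gamma'e\ge y$, and
\[
e\mathcal R\ge y\big(2\beta+\tfrac13y^3\big)+\beta^2-\tfrac14y^4\ge0 .
\]
By (MP), $\Theta\le2\kappa^2T+o(1)$. In particular,
\begin{equation}\label{eq:gammaE}
\gamma(E)\le\Psi+\delta/4+o(1)\qquad\text{for }t\le T_\eps,\ z\le-r .
\end{equation}

\underline{Step 2}. Continuation. Let $\tau_\eps\le T_\eps$ be the largest time up to which $E\le\delta/N$ and $\Psi\le\delta_0$ on $\{z\le-r\}$. For $t\le\tau_\eps$, integrating $E_x=e$ gives
\[
E\ge-o(1)\ \text{ on }\{z\le-r\},\qquad\int_{z\le-r}\big(\tfrac12y^2+|\beta|\big)dx\le\delta/N+o(1).
\]
Let $\vartheta(z)$ be any translate, supported in $\{z\le-r\}$, of a fixed bump function with integral $1$ and support of length $1$. By \eqref{eq:ident},
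\[
\frac d{dt}\int\Psi\vartheta\,dx=\int\big(\beta-\tfrac12y^2+(\xi-c+1)y\big)\vartheta\,dx-\eps\int y\vartheta'\,dx .
\]
Together with $\Psi_x=y$, this shows that $|\Psi|\le C'N^{-1/2}+o(1)$ on $\{t\le\tau_\eps,\ z\le-r\}$, with $C'$ independent of $N$ and $\eps$. For large $N$, this bound and \eqref{eq:gammaE} give $\Psi\le\delta/4+o(1)$ and $NE\le\delta/2+o(1)$. Hence $\tau_\eps=T_\eps$ for small $\eps$. As $N$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:right}
Let $d>0$ and $X>d/(w-1)$. If $\varphi(t,0)\ge-d$ for $t\le T_\eps\le T$, then
\[
|\varphi-\bar\varphi|+|V-\bar V|=o(1)\qquad\text{in }\{t\le T_\eps,\ x\ge X\}.
\]
\end{lemma}

\begin{proof}
Fix $x_0\in(d/(w-1),X)$. Mollifying the concave function $\min(-d-x,-wx)$ gives a smooth function $m$ below it, with $-w\le m'\le-1$ and $m=-wx$ for $x\ge x_0$. On $\{x\ge0\}$, the function $\Theta=m-\varphi$ is at most $o(1)$ at $t=0$, at $x=0$ and at $+\infty$. At a positive interior maximum, $\varphi-lx\le-d$, so $a\ge a_R-o(1)$ by \eqref{eq:aloc1}. There $u=m'\in[-w,w-2]$, so \eqref{eq:vertical} gives $v-u^2\ge-o(1)$, and $\Theta_t\le o(1)$. Thus $\varphi-\bar\varphi\ge-o(1)$ for $x\ge x_0$.

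At the points of $\{x\ge x_0\}$ where $\varphi-\bar\varphi\le x_0$, we have $\varphi-lx\le x_0-(l+w)x\le-x$. By \eqref{eq:aloc1}, $a-a_R\ge-o(1)e^{-x}$ there. We conclude by Lemma \ref{lem:const}, applied to the reflected solution with $\xi=0$ and $\delta_0=x_0$.
\end{proof}

\subsection{The potential on the shock line}
The following estimate is the core of the proof.

\begin{proposition}\label{prop:line}
We have $\varphi(t,0)\ge-o(1)$ for $0\le t\le T$.
\end{proposition}

Suppose first that $l\ge2$, so that $w\ge2$. Let $m$ be the mollification of $\min(lx,-wx)$ at a small scale $\nu$. At a maximum of $m-\varphi$ larger than $\nu$, we have $\varphi-lx\le-\nu$, hence $a\ge a_R-o(1)$ by \eqref{eq:aloc1}. Also $u=m'\in[-w,0]\cup[0,l]$, so one of the two relations in \eqref{eq:vertical} gives $v-u^2\ge-o(1)$. By (MP), $\varphi(t,0)\ge-C\nu-o(1)$. This proves the proposition in this case.

For the rest of this subsection, assume $1\le l<2$. Let
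\[
n:=\tfrac12\big(l+\sqrt{12-3l^2}\big)\in(1,2],\qquad h:=f(l)=f(-n),\qquad\mu:=l+n-2>0 .
\]
Since $k=f(w)-f(n)>0$, we have $w>n$. Define
\begin{align*}
H_1&:=V-(l-1)\varphi,&p_1&:=v-(l-1)u,&g_1&:=f(u)+(l-1)(v-u^2),\\
H_2&:=V+(n-1)\varphi,&p_2&:=v+(n-1)u,&g_2&:=f(u)-(n-1)(v-u^2).
\end{align*}
Then $\partial_xH_i=p_i$ and $(\partial_t-\eps\partial_x^2)H_i=-g_i$. The following lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:flux}
Let $(u,v)\in\R^2$.
\begin{enumerate}
\item If $a\ge n^2/2-n$ and $p_1\le n(l+n-1)$, then $g_1\ge h-(l-1)(l-p_1)_+$.
\item If $b\ge l^2/2-l$ and $n\le p_2\le l(l+n-1)$, then $g_2\le h$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:line} for $l<2$]
Fix $d>0$. Since $1<n<w$, we can choose $X$ with
\begin{equation}\label{eq:X}
\frac d{w-1}<X<\frac d{w-n}.
\end{equation}
Let $T_\eps\le T$ be the largest time up to which $\varphi(t,0)\ge-d$. It suffices to show that $T_\eps=T$ for small $\eps$.

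\smallskip
\underline{Step 1}. The two-point function. Let $0<\nu<\min(1,X)$. Let $m$ be a mollification of $\min(lx,-nx)$ which coincides with it for $|x|\ge\nu$, so that $-n\le m'\le l$. Set
\[
\bar H_1(x):=nlx-(n-1)m(x),\qquad\bar H_2(x):=nlx+(l-1)m(x).
\]
Then
\begin{equation}\label{eq:slopes}
l\le\bar H_1'\le n(l+n-1),\qquad n\le\bar H_2'\le l(l+n-1).
\end{equation}
Write $x^\pm=\max(\pm x,0)$. By \eqref{eq:apriori},
\begin{equation}\label{eq:Hi}
|H_i-\bar H_i-A_ix^+-B_ix^-|\le C(t+\nu)+o(1),
\end{equation}
where
\[
A_2=(w-n)(w+1)>0,\qquad A_1=A_2+\mu(w-n),
\]
and $B_1,B_2$ are constants which vanish if $U_L=U_-$. Put $N=\nu$ if $l>1$, and $N=|B_1|+|B_2|+3$ if $l=1$. Let $\Pi(x)$ be smooth and convex, with $\Pi=0$ for $x\ge-\nu$, $\Pi>0$ for $x<-\nu$, and $\Pi'=-N$ for $x\le-2\nu$. Define
\begin{align*}
P(t,x_1,x_2)&:=(H_1-\bar H_1-\Pi)(t,x_1)-(H_2-\bar H_2)(t,x_2),&&x_1\le x_2,\ x_1\le X,\\
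Q(t,x)&:=\mu\big(lx-\varphi(t,x)\big),&&x\le-\nu .
\end{align*}
On the diagonal,
\begin{equation}\label{eq:diag}
P(t,x,x)=\mu(m-\varphi)(t,x)-\Pi(x).
\end{equation}
We apply (MP) to the larger of $\sup P(t,\cdot,\cdot)$ and $\sup Q(t,\cdot)$, for $8\nu\le t\le T_\eps$.

\smallskip
\underline{Step 2}. Initial and boundary values. From \eqref{eq:Hi} and $x_1\le x_2$,
\[
P\le\mu(w-n)x_1^+-A_2(x_2^+-x_1^+)-(N-|B_1|-|B_2|)x_1^-+C(t+\nu)+o(1).
\]
Hence $P\to-\infty$ as $|x_1|+|x_2|\to\infty$, and for $t\le8\nu$,
\[
P\le\theta_0:=\mu(w-n)X+C\nu+o(1).
\]
Since $u_L\le l$, we also have $Q\le\theta_0$ for $t\le8\nu$, and in the limit $x\to-\infty$. Finally, Lemma \ref{lem:right} and \eqref{eq:X} give
\[
H_i-\bar H_i=A_ix+f(w)t+o(1)\qquad\text{for }x\ge X,\ t\le T_\eps .
\]
So $P\le\theta_0$ when $x_1=X$.

\smallskip
\underline{Step 3}. The time derivative at a maximum larger than $\theta_0$. By \eqref{eq:diag}, we have $P(t,x,x)<Q(t,x)$ for $x<-\nu$, with equality at $x=-\nu$. So there are three cases.

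\emph{(a) The maximum is attained by $Q$ at some $x<-\nu$.} Then $u=l$, and $v-u^2\ge0$ by \eqref{eq:vertical}. Hence $Q_t\le0$.

\emph{(b) It is attained by $P$ at $x_1=x_2=x\in[-\nu,X)$.} The function \eqref{eq:diag} has an interior maximum at $x$, so $u=m'(x)\in[-n,l]$ and $\varphi_{xx}\ge m''(x)$. Since $x_2$ is allowed to increase, we also have $\partial_{x_2}P\le0$, that is, $v+(n-1)u\ge nl+(l-1)u$. It follows that
\[
v-u^2\ge(l-u)(u+n)\ge0,\qquad P_t=-\mu(v-u^2+\eps\varphi_{xx})\le o(1).
\]

\emph{(c) It is attained by $P$ at $x_1<x_2$, with $x_1<X$.} Then
\[
p_1(t,x_1)=\bar H_1'(x_1)+\Pi'(x_1),\qquad p_2(t,x_2)=\bar H_2'(x_2),\qquad P_t\le-g_1(t,x_1)+g_2(t,x_2)+o(1).
\]
By \eqref{eq:bglobal}, \eqref{eq:slopes} and Lemma \ref{lem:flux}(2), $g_2(t,x_2)\le h$. Furthermore $l-N\le p_1(t,x_1)\le n(l+n-1)$, so $U(t,x_1)$ is bounded.

If $l>1$, then $a_L>0\ge n^2/2-n$, and $a_R>n^2/2-n$ because $w>n>1$. So $a\ge n^2/2-n$ everywhere, and Lemma \ref{lem:flux}(1) gives $g_1(t,x_1)\ge h-\nu$.

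If $l=1$, then $n=2$ and $p_1=v\ge-1$ by \eqref{eq:bglobal}. Since $\bar H_1'+\Pi'=1-N\le-2$ for $x\le-2\nu$, we must have $x_1>-2\nu$. As $t\ge8\nu$, \eqref{eq:aloc2} gives $a(t,x_1)\ge-o(1)$. Here $n^2/2-n=0$, so Lemma \ref{lem:flux}(1) gives $g_1(t,x_1)\ge h-o(1)$.

In all cases, the time derivative is at most $\nu+o(1)$.

\smallskip
\underline{Step 4}. Conclusion. By Step 2 and (MP), $P\le\theta_0+(\nu+o(1))T$ for $t\le T_\eps$. Evaluating \eqref{eq:diag} at $x=0$, we find
\[
\varphi(t,0)\ge-(w-n)X-C\nu-o(1)\qquad\text{for }t\le T_\eps .
\]
By \eqref{eq:X}, the right-hand side exceeds $-d$ when $\nu$ and then $\eps$ are small. Therefore $T_\eps=T$.
\end{proof}

\subsection{The left state and the attached rarefaction}

\begin{proposition}\label{prop:left}
For every $r>0$, $|\varphi-\bar\varphi|+|V-\bar V|=o(1)$ in $\{t\le T,\ x\le-r\}$.
\end{proposition}

For $c\in[u_L,l]$, we have $\varphi_c(t,0)=-(l-c)^2t/2\le0$; recall that $c=l$ unless $l=1$. By Proposition \ref{prop:line} and $u_L\le c$, the function $\varphi-\varphi_c$ is at least $-o(1)$ on $x=0$, at $t=0$ for $x\le0$, and at $-\infty$. At an interior minimum, $y=0$ and $\cL\Psi=\beta\ge0$. Hence, uniformly in $c$,
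\begin{equation}\label{eq:lower}
\varphi-\varphi_c\ge-o(1),\qquad\text{and so}\qquad\varphi-\bar\varphi\ge-o(1),\qquad\text{for }x\le0 .
\end{equation}
For $\xi\le0$, we say that \emph{convergence holds up to $\xi$} if $|\varphi-\bar\varphi|+|V-\bar V|=o(1)$ in $\{t\le T,\ x\le\xi t-r\}$ for every $r>0$. This property passes to increasing limits in $\xi$. By \eqref{eq:bglobal}, \eqref{eq:lower} and Lemma \ref{lem:const}, it holds up to $\min(0,u_L-1)$. This proves Proposition \ref{prop:left} when there is no rarefaction. In the remaining case, the proposition follows from the next lemma.

\begin{lemma}\label{lem:fan}
Let $l=1$ and $c\in[u_L,1)$. If convergence holds up to $c-1$, then it holds up to some $\xi>c-1$.
\end{lemma}

\begin{proof}
Use the notation of \eqref{eq:ident} for the state $U_c$, and set
\[
z:=x-(c-1)t,\qquad G:=E+\Psi,\qquad g:=G_x=e+y,\qquad\kappa:=\tfrac1{10}.
\]
Then $\cL\Psi=e-y^2$ and $\cL G=-e-y^3/3$. Choose $r_\eps\to0$ so slowly that $|\varphi-\bar\varphi|+|V-\bar V|=o(1)$ for $z\le-r_\eps$. Since $(\bar\varphi,\bar V)=(\varphi_c,V_c)$ on $z=0$, we have $|\Psi|+|E|=o(1)$ on $z=-r_\eps$. We work in
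\[
S:=\{t\le T,\ -r_\eps\le z\le\sigma t\},\qquad0<\sigma<\min(1-c,\kappa^2/8).
\]
By \eqref{eq:lower}, $E_x\ge0$ and \eqref{eq:apriori},
\begin{equation}\label{eq:S}
-o(1)\le\Psi,\,E\le Ct+o(1)\qquad\text{in }S,
\end{equation}
with $C$ independent of $\sigma$.

\smallskip
\underline{Step 1}. A lower bound on $a$ in $S$. Let $\theta=\min(\kappa^2/64,(1-c)^2/2)$. We apply Lemma \ref{lem:exp} on $\{x\le0\}$ with
\[
A=a(U_c)-\kappa/2,\qquad\chi=(\Psi-\theta t+o(1))/4 .
\]
Where $a<A$, we have $2y=a-a(U_c)-\beta<-\kappa/2$, so $L_-\chi\ge(y^2/2-\theta)/4\ge y^2/16=\chi_x^2$. For a suitable $o(1)$, we have $\chi\ge0$ on the parabolic boundary, because $\Psi(t,0)\ge(1-c)^2t/2-o(1)$.

On the other hand, $\Psi_x^2\le2E_x$ and \eqref{eq:S} give $\Psi\le C\sqrt\sigma\,t+o(1)$ in $S$. Fix $\sigma$ so that $C\sqrt\sigma\le\theta/2$. Then, for every $t_0>0$ and all small $\eps$, we have $a\ge a(U_c)-\kappa$ in $S\cap\{t\ge t_0\}$. Since $a-a(U_c)=\beta+2y$ and $\beta\ge0$, this gives
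\begin{equation}\label{eq:corner}
g\ge\tfrac12y^2+|y|-\kappa\quad\text{in }S\cap\{t\ge t_0\};\qquad\text{we also have}\qquad g\ge\tfrac12y^2+y .
\end{equation}

\underline{Step 2}. A linear bound on $G$. Fix $\tau\in[t_0,T]$ and put $\delta=\kappa\sigma\tau/2$. Let $\gamma$ be smooth and concave, with $\gamma(G)=G$ for $G\le\delta$, with $\inf\gamma'>0$, and with $\gamma\le2\delta$ on the range of $G$ in $S$. It can be chosen with bounds that are uniform in $\tau\in[t_0,T]$ and in $\eps$. On $S\cap\{t_0\le t\le\tau\}$, consider
\[
\Theta=\gamma(G)-\tfrac12\Psi-\kappa\big(z+\sigma(\tau-t)\big).
\]
By \eqref{eq:S}, $\Theta\le o(1)$ on both lateral boundaries, and $\Theta\le Ct_0+o(1)$ at $t=t_0$. At an interior maximum, $\gamma'g=y/2+\kappa$. By \eqref{eq:corner} the state is bounded there, so
\[
\Theta_t\le-\mathcal R+\kappa\sigma+o(1),\qquad\mathcal R:=\gamma'\big(e+\tfrac13y^3\big)+\tfrac12(e-y^2).
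\]
If $y\le0$, then $\gamma'g\ge-\kappa$ gives $|y|\le4\kappa\le1$. Since $e=g+|y|$, we obtain
\[
\mathcal R\ge\gamma'g+\tfrac12g\ge\big(\kappa-\tfrac12|y|\big)+\tfrac12(|y|-\kappa)=\tfrac12\kappa .
\]
If $y>0$, then $g\ge\kappa$, and expanding gives
\[
g\mathcal R=\kappa\big(e+\tfrac13y^3\big)+\tfrac12\big(2y\beta+\beta^2+\tfrac1{12}y^4\big)\ge\kappa e .
\]
Here $e\ge g/2$ if $y\le g/2$, and $e\ge g^2/8\ge\kappa g/8$ otherwise. Thus $\mathcal R\ge\kappa^2/8\ge\kappa\sigma$ in every case.

By (MP) and $\Psi\le G+o(1)$, we get $\gamma(G)\le G/2+\kappa z+Ct_0+o(1)$ at time $\tau$. Since $t_0$ is arbitrary, and small $\tau$ are covered by \eqref{eq:S}, the term $Ct_0$ can be dropped. Consequently, $G\le2\kappa z+o(1)$ wherever $G\le\delta$. For $z\le\sigma\tau/8$, this bound is at most $\delta/2+o(1)$. By continuity in $z$, starting from $z=-r_\eps$, we conclude that
\begin{equation}\label{eq:Glin}
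G\le2\kappa z+o(1)\qquad\text{for }t\le T,\ -r_\eps\le z\le\sigma t/8 .
\end{equation}
In particular, $|\Psi|+|E|=o(1)$ for $-r_\eps\le z\le0$.

\smallskip
\underline{Step 3}. Comparison with the rarefaction. Put $\sigma_1=\sigma/16$ and $\bar y=z/t$. For $0\le z\le2\sigma_1t$, the functions corresponding to $\Psi$ and $G$ for $\bar U$ are
\[
\bar\Psi=\frac{z^2}{2t},\qquad\bar G=\frac{z^2}{2t}+\frac{z^3}{6t^2}.
\]
Let $j$ be smooth, with $j=0$ on $(-\infty,\sigma_1]$, $0\le j'\le8\kappa$ and $j(2\sigma_1)\ge4\kappa\sigma_1$. Consider $\Theta=G-\bar G-t\,j(\bar y)$ on $\{t\ge t_0,\ 0\le z\le2\sigma_1t\}$. By \eqref{eq:Glin} and \eqref{eq:S}, $\Theta\le Ct_0+o(1)$ on the parabolic boundary. At an interior maximum, $g=\bar y+\bar y^2/2+j'$, so $|y|\le1$ by \eqref{eq:corner}. Substituting $e=g-y$ in $\cL G$, we find
\[
\Theta_t\le f(\bar y)-f(y)-(1-\bar y)j'-j+o(1).
\]
If $y\le\bar y$, then $f(\bar y)\le f(y)$, since $f$ decreases on $[-1,1]$. If $y>\bar y$, then \eqref{eq:corner} gives $j'\ge(1+\bar y)(y-\bar y)$, and so
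\[
f(\bar y)-f(y)\le(1-\bar y^2)(y-\bar y)\le(1-\bar y)j'.
\]
Hence $\Theta_t\le o(1)$. Using (MP) and letting $t_0\to0$, we get $G-\bar G\le o(1)$ for $0\le z\le\sigma_1t$.

Let $\psi=\Psi-\bar\Psi=\varphi-\bar\varphi$, so that $\psi\ge-o(1)$ by \eqref{eq:lower}. We have $(G-\bar G)_x=\beta+\psi_x^2/2+(1+\bar y)\psi_x$. Integrating from $z=0$ gives
\[
G-\bar G=\int_0^z\big(\beta+\tfrac12\psi_x^2\big)dz'+(1+\bar y)\psi-\frac1t\int_0^z\psi\,dz'+o(1).
\]
It follows that $\sup|\psi|\le\sigma_1\sup|\psi|+o(1)$, the suprema being taken over $0\le z\le\sigma_1t$. So $\psi=o(1)$, and then $G-\bar G=o(1)$. Since $V-\bar V=G-\bar G+c\psi$, convergence holds up to $c-1+\sigma_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
By Proposition \ref{prop:line}, Lemma \ref{lem:right} applies with $T_\eps=T$ for every $d>0$. Together with Proposition \ref{prop:left}, this gives
\begin{equation}\label{eq:potconv}
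|\varphi-\bar\varphi|+|V-\bar V|=o(1)\qquad\text{in }\{t\le T,\ |x|\ge r\},\quad\text{for every }r>0 .
\end{equation}

\subsubsection{Convergence away from the shock}
For $x<0$, we have
\[
(b-b_L)+\tfrac12(u-\bar u)^2=(V-\bar V)_x-(\bar u+1)(\varphi-\bar\varphi)_x .
\]
Integrate over $(-R,-r)$, and integrate the last term by parts. Since $\int_{-\infty}^0|\bar u_x|\,dx\le l-u_L$, the result is $o(1)$ by \eqref{eq:potconv}. Both terms on the left are nonnegative, so \eqref{eq:conv1} holds on $(-R,-r)$. For $x>0$, we use instead
\[
(a-a_R)+\tfrac12(u-\bar u)^2=(V-\bar V)_x-(\bar u-1)(\varphi-\bar\varphi)_x .
\]
By \eqref{eq:aloc1} and \eqref{eq:potconv}, $a-a_R\ge-o(1)$ for $x\ge r$. This proves \eqref{eq:conv1}.

\subsubsection{Concentration on the shock}
Since $\bar V$ jumps by $kt$ at $x=0$, \eqref{eq:potconv} gives
\[
\int_{-r}^r(v-\bar v)\,dx=kt+o(1).
\]
By \eqref{eq:coercive}, it follows that $\int_{-r}^r(u^2+|v|)\,dx\le C$ for $r\le1$ and small $\eps$. H\"older's inequality gives $\int_{-r}^r|u-\bar u|^p\,dx\le Cr^{1-p/2}$, which together with \eqref{eq:conv1} proves \eqref{eq:conv2}. Finally,
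\[
\Big|\int_\R(v-\bar v)\vartheta\,dx-kt\,\vartheta(0)\Big|\le C\sup_{|x|\le r}|\vartheta(x)-\vartheta(0)|+o(1).
\]
Letting $\eps\to0$ and then $r\to0$ yields \eqref{eq:conv3}. \qed

\appendix
\section{Proof of Lemma \ref{lem:flux}}\label{sec:app}

We only use that $l,n\in[1,2]$ and $f(l)=f(-n)=h$. Substituting $v=p_1+(l-1)u$ in $g_1$ gives
\[
g_1-h=\tfrac13(u-l)^2(u-l+3)+(l-1)(p_1-l).
\]
This proves (1) when $u\ge l-3$.

Now let $u<l-3$, so that $u<-1$. Put $a_*=n^2/2-n$. The assumption $a\ge a_*$ reads $v\ge u^2/2-u+a_*$, and therefore
\[
p_1\ge\tfrac12u^2-lu+a_* .
\]
The right-hand side is strictly decreasing for $u<l$, and it equals $n(l+n-1)$ at $u=-n$. Hence $u\ge-n$. The same lower bound on $v$ gives
\[
g_1\ge\Gamma(u):=f(u)+(l-1)\big(a_*-u-\tfrac12u^2\big).
\]
We have $\Gamma(-n)=h$, and $\Gamma'(u)=(u+1)(u-l)\ge0$ on $[-n,-1]$. So $g_1\ge h$, which completes the proof of (1).

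Replacing $u$ by $-u$ and exchanging $l$ and $n$ turns $(a,p_1,g_1,h)$ into $(b,p_2,-g_2,-h)$. Thus (2) follows from (1). \qed

\end{document}
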